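\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\plog}{\log^{\Oh(1)} n}
\newcommand{\win}[1]{\langle #1\rangle}
\newcommand{\name}{\mathsf{name}}

\title{Deterministic Equality and Internal Pattern Matching Queries\\ in Compressed and Dynamic Texts of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Internal Pattern Matching (IPM) and Longest Common Extension (LCE) queries take logarithmic time on compressed and dynamic strings. The known solutions rest on locally consistent parsing, a one-dimensional technique. For a dynamic matrix, even testing two fragments for equality was not known to be possible in deterministic polylogarithmic time.

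We develop a counterpart of locally consistent parsing for every fixed dimension, with lattice cosets in place of block boundaries. It yields a deterministic, fully persistent data structure that supports substitutions, equality tests between arbitrary boxes, and LCE queries in polylogarithmic worst-case time. For every constant $\eps>0$, it answers IPM queries just as fast, provided that mismatches in an $\eps$-margin of the pattern may be overlooked. The answer is exact if the rest of the pattern has no short period. The same queries are supported in $\gamma\plog$ space for a text with an attractor of size $\gamma$. Two lower bounds explain why the margin is needed from dimension two onwards.
\end{abstract}

\section{Introduction}

An Internal Pattern Matching (IPM) query specifies two fragments $X$ and $Y$ of a text, with $Y$ less than twice as long as $X$, and asks where $X$ occurs in $Y$. Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW24} introduced these queries and answered them in constant time and linear space. IPM and Longest Common Extension (LCE) queries are the main primitives of the PILLAR model~\cite{CKW20}, which is why they have been studied in many settings. For dynamic strings, deterministic equality tests in polylogarithmic time go back to Mehlhorn, Sundar, and Uhrig~\cite{MSU97}; see~\cite{ABR00,GKKLS18,KK22} for later developments. Duyster and Kociumaka~\cite{DK24} brought the time of IPM queries down to $\Oh(\log n)$, both for compressed strings and, with high probability, for dynamic ones.

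These compressed and dynamic solutions cut a string into blocks so that matching fragments are cut alike. A text of dimension $d\ge2$ has no such cuts, and its periodic structure is richer~\cite{AB98}: a region can be periodic along a lattice of any rank, and adjacent regions can have unrelated lattices. Accordingly, much less is known. Karp--Rabin fingerprints~\cite{KR87}, kept in a $d$-dimensional range-sum structure, give Monte Carlo equality tests under substitutions. To our knowledge, no deterministic solution with polylogarithmic updates improves polynomially on comparing two cubes of side $m$ row by row, which takes $m^{d-1}$ one-dimensional queries. For IPM queries, we know of no polylogarithmic solution even with randomization. In the compressed setting, De and Kempa~\cite{DeK25} asked which queries on matrices can be supported efficiently, and they proved that equality and LCE queries on two-dimensional grammars are conditionally hard.

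\paragraph*{Our result}
We consider texts with domain $[0\dd n)^d$ for a constant $d$. Fragments are axis-parallel boxes of arbitrary proportions. An \emph{LCE query} asks for the largest matching cubes with two given minimal corners.

Let $X$ be a fragment with side lengths $m_1,\dots,m_d$, and let $\eps\in[0,\frac12)$. The \emph{core} $X^\eps$ is obtained by removing $\lfloor\eps m_i\rfloor$ layers from both ends of $X$ in each coordinate $i$. A shift $v\in\Z^d$ that moves $X$ inside a fragment $Y$ is an \emph{occurrence} if $X$ matches $Y$ after this shift, and a \emph{core occurrence} if $X^\eps$ does. An \emph{$\eps$-IPM query}, given $\eps>0$, $X$, and a fragment $Y$ with side lengths below $2m_1,\dots,2m_d$, returns a set of shifts that includes all occurrences and consists of core occurrences only. This is the kind of fuzzy boundary used in approximate range searching~\cite{AM00}. The set is returned as a disjoint union of intersections of lattice cosets with boxes, which generalize the arithmetic progressions returned for $d=1$.

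\begin{theorem}\label{thm:main}
For every fixed $d$, there is a deterministic data structure that maintains a collection of $d$-dimensional texts, starting from a single blank text, under the following operations:
\begin{itemize}
\item creating a new text by substituting one letter in an existing text, in $\plog$ time and space;
\item equality tests and LCE queries between fragments of any two texts, in $\plog$ time;
\item $\eps$-IPM queries between fragments of any two texts, in $\eps^{-d}\plog$ time.
\end{itemize}
All bounds hold in the worst case, and initialization takes $\plog$ time.
\end{theorem}

Blank positions cost nothing. Thus, for example, we can deterministically decide whether two orthogonal ranges of a dynamic set of grid points contain the same configuration up to translation. The margin matters only for periodic patterns. Call $v\ne0$ a \emph{short period} of $X^\eps$ if $|v_i|\le\eps m_i$ for all $i$ and any two positions of $X^\eps$ that differ by $v$ carry the same letter.

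\begin{corollary}\label{cor:exact}
If $X^\eps$ has no short period, then the exact occurrences of $X$ in $Y$ can be reported in $\eps^{-d}\plog$ time.
\end{corollary}

The exponents hidden in these bounds depend on $d$ and are large, and we do not improve on the known bounds for $d=1$.

\paragraph*{IPM queries in compressed texts}
An \emph{attractor} of a text is a set of positions such that every fragment matches some fragment containing one of them. This measure of compressibility is due to Kempa and Prezza~\cite{KP18}; see~\cite{RSU24} for higher dimensions.

\begin{theorem}\label{thm:compressed}
For every $d$-dimensional text with an attractor of size $\gamma$, there is a data structure of size $\gamma\plog$ that deterministically answers the queries of Theorem~\ref{thm:main} and Corollary~\ref{cor:exact} within the same time bounds.
\end{theorem}

This is consistent with~\cite{DeK25}, because a matrix with a small grammar, such as the identity matrix, need not have a small attractor.

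\paragraph*{Exact IPM queries}
Our algorithm for $\eps$-IPM queries reads a summary of $X$ and a summary of $Y$, each of $\eps^{-d}\plog$ bits. Already for $d=2$, no algorithm of this kind can avoid a polynomial dependence on $1/\eps$. There is also conditional evidence that applies to arbitrary data structures.

\begin{proposition}\label{prp:lower}
Consider deciding whether an $m\times m$ fragment $X$ occurs in a $(2m-1)\times(2m-1)$ fragment $Y$.
\begin{enumerate}
\item[(a)] If the answer must be determined by summaries of $X$ and $Y$, then some collection of $2m$ fragments requires summaries of $\Omega(m)$ bits, even if the summaries may depend on the whole collection.
\item[(b)] If substitutions and such queries take $\Oh(m^{1/2-\delta})$ time in texts of side $\Oh(m)$, then online Boolean matrix--vector multiplication~\cite{HKNS15} for a $k\times k$ matrix and $k$ vectors takes $\Oh(k^{3-2\delta})$ time.
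\end{enumerate}
\end{proposition}

\paragraph*{Related techniques}
Our \emph{anchor systems} play the role of string synchronizing sets~\cite{KK19}, and, as in~\cite{MSU97}, they are built scale by scale using deterministic symmetry breaking. For the latter we use the bitwise ruling sets of Awerbuch, Goldberg, Luby, and Plotkin~\cite{AGLP89}. Shift-invariant selection of positions in $\Z^d$ also appears in the marker lemmas of symbolic dynamics (see~\cite{Mey25}), which do not address efficiency, and in locality-preserving hashing for shifts~\cite{BDG22}, which is randomized. The new difficulty is that a periodic region contains polynomially many indistinguishable positions and may have an arbitrarily ragged boundary. We never compute that boundary. Instead, we show that around every position there is an annulus in which no period breaks, and we make all selections inside such annuli.

\section{Preliminaries}

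\paragraph*{Basic definitions}
We work in the word RAM model with words of $\Omega(\log n)$ bits, and we assume that $n\ge2$ is a power of two. The letters are integers, with $0$ as the blank. The letters and the number of updates are bounded by $n^{\Oh(1)}$; this can be ensured by increasing $n$. We regard a text as a function $T$ on $\Z^d$ that is blank outside $[0\dd n)^d$. A procedure is \emph{fast} if it takes $\plog$ time in the worst case.

\paragraph*{Shapes and windows}
A \emph{shape} is a vector $s=(s_1,\dots,s_d)$ of powers of two, possibly with negative exponents. It defines a norm, balls, and grids:
\[\|v\|=\max_i |v_i|/s_i,\qquad B(x,R)=\{y\in\Z^d:\|y-x\|\le R\},\qquad G(t)=\textstyle\prod_i\lceil ts_i\rceil\Z.\]
Rounding a position to $G(t)$, either down or towards zero, moves it by less than $t$. A ball of radius $R$ contains at most $(2R/t+1)^d$ points of $G(t)$.

The \emph{window} $T\win{x,R}$ is the function $v\mapsto T(x+v)$ on $B(0,R)$. A property of positions is \emph{$R$-local} if it depends only on the window of radius $R$. A vector $v\in\Z^d$ is a \emph{period at $(x,R)$} if $T\win{x,R}=T\win{x+v,R}$. In that case, it is also a period at $(y,R')$ whenever $\|x-y\|+R'\le R$. We use this observation without further mention.

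\paragraph*{Lattices}
A \emph{lattice} is a subgroup of $\Z^d$ of any rank, and $\langle V\rangle$ is the lattice generated by $V$. The Hermite normal form can be computed in polynomial time in any dimension~\cite{KB79}. It gives a canonical basis of a lattice and a canonical remainder of a vector modulo a lattice, and it lets us intersect cosets. Integer programs with a constant number of variables can be solved in polynomial time~\cite{Len83}. In particular, we can find a point in the intersection of a coset and a box, or report that there is none. Our inputs will have $\plog$ bits, so all these operations are fast.

For a fixed shape, the \emph{reduced basis} $b_1,\dots,b_k$ of a lattice $\Lambda$ is the output of the LLL algorithm~\cite{LLL82} on the canonical basis, with respect to the inner product $\sum_iu_iv_i/s_i^2$. Every $v\in\mathbb{R}^d$ decomposes as $v=v^\perp+\sum_i\beta_i(v)b_i$, where $v^\perp$ is orthogonal to $\Lambda$. The product of the lengths of an LLL-reduced basis exceeds the determinant by a factor of at most $2^{k(k-1)/4}$. Hence, by Cramer's rule, there is an integer $c\ge1$, depending only on $d$, such that
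\begin{equation}\label{eq:lll}
|\beta_i(v)|\cdot\|b_i\|\le c\|v\|\qquad\text{for all $i$ and $v$.}
\end{equation}
Let $V(\Lambda,t)$ consist of the vectors $b_i$ with $\|b_i\|\le ct$. By~\eqref{eq:lll},
\begin{equation}\label{eq:short}
\text{every $v\in\Lambda$ with $\|v\|\le t$ belongs to $\langle V(\Lambda,t)\rangle$.}
\end{equation}

We need a multidimensional form of the periodicity lemma; see~\cite{ST03} for related statements.

\begin{lemma}\label{lem:fw}
Let $V$ be a set of periods at $(x,R)$, each of norm at most $t$. Every $v\in\langle V\rangle$ with $\|v\|\le t$ is a period at $(x,R-2dt)$.
\end{lemma}
\begin{proof}
The Steinitz lemma~\cite{GS80} states that vectors in $\mathbb{R}^d$ that have norm at most $t$ and sum to zero can be ordered so that all partial sums have norm at most $dt$. Write $v$ as a sum of vectors from $V\cup-V$, apply the lemma to these vectors and $-v$, and rotate the order so that $-v$ comes last. The partial sums now form a walk from $0$ to $v$ within $B(0,2dt)$. The endpoints of each step are $u$ and $u+w$ for some $w\in V$, and $w$ is a period at $(x+u,R-2dt)$. Thus, the windows of radius $R-2dt$ agree along the entire walk translated by $x$.
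\end{proof}

\section{Anchor systems}

An \emph{anchor} is a pair $\alpha=(a,A)$, where $a$ is a \emph{label} that determines a lattice $\Lambda_a$, and $A$ is a coset of $\Lambda_a$. We write $\alpha+v=(a,A+v)$. The next definition has two parameters, $\theta<1$ and $N$. They are fixed in Section~\ref{sec:overview} so that $1/\theta$ and $N$ are $\plog$.

\begin{definition}\label{def:anchor}
An \emph{anchor system} for a shape $s$ assigns a set of anchors $\A_T(x,t)$ to every text $T$ of the collection, position $x\in\Z^d$, and \emph{tolerance} $t\in[0,\theta]$, subject to the following conditions.
\begin{description}
\item[Consistency:] If $T\win{x,2}=T'\win{x+v,2}$, then $\A_{T'}(x+v,t)=\A_T(x,t)+v$.
\item[Soundness:] If $\alpha\in\A_T(x,\theta)$ and $\alpha+v\in\A_{T'}(x+v,\theta)$, then $T\win{x,1}=T'\win{x+v,1}$.
\item[Continuity:] If $t+\|x-y\|\le t'\le\theta$, then $\A_T(x,t)\subseteq\A_T(y,t')$.
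\item[Size:] $\A_T(x,0)\ne\emptyset$, and $\A_T(x,\theta)$ consists of at most $N$ anchors, with distinct labels.
\end{description}
The \emph{stored sets} of the system are $\A_T(z,t)$ for $z\in G(\theta/8)$ and $t\in\{\theta/4,3\theta/4,\theta\}$.
\end{definition}

We omit $T$ when it is clear from the context. The conditions force the lattice of an anchor to describe the short periods around it.

\begin{lemma}\label{lem:periods}
Let $(a,A)\in\A(x,\theta/2)$ and $\|v\|\le\theta/2$. If $v$ is a period at $(x,2)$, then $v\in\Lambda_a$. If $v\in\Lambda_a$, then $v$ is a period at $(x,1)$.
\end{lemma}
\begin{proof}
In the first case, $(a,A+v)\in\A(x+v,\theta/2)\subseteq\A(x,\theta)$ by consistency and continuity. Labels in $\A(x,\theta)$ are distinct, so $A+v=A$. In the second case, $(a,A)+v=(a,A)\in\A(x+v,\theta)$ by continuity, and soundness applies.
\end{proof}

All our queries reduce to the following primitive.

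\begin{lemma}\label{lem:align}
There is a fast procedure that, given positions $x$ in $T$ and $y$ in $T'$, reads one stored set near each of them and returns a coset or an empty set $C$ with the following property. For every $v$ with $\|x+v-y\|\le\theta/8$,
\[T\win{x,2}=T'\win{x+v,2}\ \Longrightarrow\ v\in C\ \Longrightarrow\ T\win{x,1}=T'\win{x+v,1}.\]
\end{lemma}
\begin{proof}
Round $x$ and $y$ to points $z,z'\in G(\theta/8)$, and pick any $(a,A)\in\A_T(z,\theta/4)\subseteq\A_T(x,\theta/2)$. If $\A_{T'}(z',3\theta/4)$ contains an anchor $(a,A')$, which is then unique, return $C=\{v:A+v=A'\}$. Otherwise, return $\emptyset$.

Note that $\|x+v-z'\|\le\theta/4$. If the windows of radius $2$ match, then $(a,A+v)\in\A_{T'}(x+v,\theta/2)\subseteq\A_{T'}(z',3\theta/4)$, so $v\in C$. If $v\in C$, then $(a,A+v)\in\A_{T'}(x+v,\theta)$, and soundness applies.
\end{proof}

\subsection{Equality, LCE, and IPM queries}

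Lemma~\ref{lem:align} leaves a gap between the radii $1$ and $2$. We close it with a Whitney-type cover, whose boxes get thinner as they approach the boundary of a fragment.

\begin{lemma}\label{lem:cover}
There is a fast procedure that, given a box $X$ with side lengths $m_1,\dots,m_d$ and $\eps\in[0,\frac12)$, returns $\Oh(\log^dn)$ \emph{pieces} $(x,s)$, each consisting of a position and a shape, such that:
\begin{itemize}
\item the balls $B(x,2)$, each taken with respect to its own shape, are contained in $X$;
\item the balls $B(x,1)$ cover $X^\eps$;
\item $\max(\frac14,\frac{\eps m_i}{32})\le s_i\le\max(\frac14,\frac{m_i}{16})$ holds for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
By taking products, it suffices to treat an interval $[0\dd m)$. If $m<16$, take every position with scale $\frac14$. Otherwise, let $\sigma^*$ be the largest power of two not exceeding $m/16$, and take:
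\begin{enumerate}
\item the positions at distance $0$ or $1$ from an end, with scale $\frac14$;
\item for each power of two $\sigma\in[1,\sigma^*)$, the positions at distance $3\sigma$ from an end, with scale $\sigma$;
\item the multiples of $\sigma^*$ at distance at least $2\sigma^*$ from both ends, with scale $\sigma^*$.
\end{enumerate}
The pieces of the second kind cover the distances in $[2\sigma,4\sigma]$, so the whole interval is covered. Discard the pieces whose balls of radius $1$ miss the core. A remaining piece of scale $\sigma$ satisfies $\eps m<2=8\sigma$, $\eps m<4\sigma+1\le5\sigma$, or $\eps m<16\sigma$, according to its kind.
\end{proof}

\begin{proposition}\label{prp:equal}
Given the stored sets for the shapes $s$ with $\frac14\le s_i\le\max(\frac14,\frac{m_i}{16})$, there are fast procedures that test two fragments with side lengths $m_1,\dots,m_d$ for equality and find their first mismatch in the row-major order.
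\end{proposition}
\begin{proof}
Let the fragments occupy boxes $X$ and $X+v$. For each piece $(x,s)$ of $X$ with $\eps=0$, apply Lemma~\ref{lem:align} with $y=x+v$ and test whether $v\in C$. If the fragments match, then so do all the windows of radius $2$, and every test succeeds. If every test succeeds, then the windows of radius $1$ match, and they cover $X$. The first mismatch is found by binary search, one coordinate at a time.
\end{proof}

LCE queries follow by binary search on the side of the cube.

\begin{proposition}\label{prp:ipm}
Given the stored sets for all shapes with entries in $[\frac14,n]$, an $\eps$-IPM query can be answered in $\eps^{-d}\plog$ time.
\end{proposition}
\begin{proof}
The shifts that move $X$ inside $Y$ form a box with side lengths at most $m_i$. Partition it into $\Oh((\eps\theta)^{-d})$ boxes with side lengths at most $\lceil\eps\theta m_i/256\rceil$. Let $Z$ be one of them and fix $v_0\in Z$. For every piece $(x,s)$ of $X$, all $v\in Z$ satisfy $\|v-v_0\|\le\theta/8$ in the norm of $s$, because $s_i\ge\eps m_i/32$. Apply Lemma~\ref{lem:align} to each piece with $y=x+v_0$, and report the intersection of $Z$ with all the resulting sets $C$. Every occurrence in $Z$ is reported, since the balls of radius $2$ lie in $X$. Every reported shift is a core occurrence, since the balls of radius $1$ cover $X^\eps$.
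\end{proof}

Two core occurrences in the same box $Z$ differ by a short period of $X^\eps$. If there is no such period, each box contributes at most one shift, and one equality test verifies it. This is the algorithm of Corollary~\ref{cor:exact}.

\section{Update algorithm: Overview}\label{sec:overview}

It remains to construct anchor systems and to maintain their stored sets. We use \emph{names} of windows. These are $b$-bit integers such that two windows with the same side lengths have the same name if and only if they are equal. The collection contains $n^{\Oh(1)}$ distinct windows with given side lengths, so $b=\Oh(\log n)$ suffices. For now, fix any such naming. We set
\begin{gather*}
J=\lceil(d+1)(1+d\log_2(dn))\rceil,\qquad \Delta=\frac1{10J},\qquad E=\frac{\Delta}{8dc},\qquad\theta=\frac{E}{2b+4},\qquad D=(b+1)\theta,\\
N=J(2b+4)^d,\qquad M=N\Big(\frac4\kappa+1\Big)^d,\qquad L=4cM,\qquad\eta=\frac{\kappa\theta}{2L},
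\end{gather*}
where $\kappa$ is the largest power of two not exceeding $\Delta/8$. All these numbers and their reciprocals are $\plog$, and they satisfy
\[D+\theta=E/2,\qquad 2dcE=\Delta/4,\qquad 2\kappa\le\Delta/4,\qquad 2c\eta\le\kappa\theta/2\le\theta\le E\le\Delta/8.\]

The \emph{height} of a shape is its largest entry. We maintain anchor systems for the $\Oh(\log^dn)$ shapes of height between $\kappa/2$ and $n$ whose entries differ by a factor of at most $4n$. These include all shapes with entries in $[\frac14,n]$. A shape of height at most $\frac14$ is \emph{trivial}. Its balls of radius $2$ are single points, so $\A_T(x,t)=\{(T(x),\{x\})\}$ is an anchor system. For a non-trivial shape $s$, we build on the system for $\kappa s$, which is also maintained.

\begin{proposition}\label{prp:step}
Let $s$ be a non-trivial shape, and let $\A^-$ be an anchor system for $\kappa s$. There is an anchor system $\A$ for $s$ with fast procedures for the following tasks:
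\begin{enumerate}
\item[(a)] computing $\A(x,t)$ from $\A(z,\theta)$ whenever $t+\|x-z\|\le\theta$, given equality tests for windows of radius at most $2$;
\item[(b)] computing $\A(x,\theta)$, given equality tests and names for windows of radius at most $2$, as well as the sets $\A^-(y,t)$ for all $y$ and $t\le\theta/2$.
\end{enumerate}
Each anchor occupies $\Oh(\log n)$ bits.
\end{proposition}

The construction works with the radii $r_j=1+10j\Delta$ and proceeds in three steps.
\begin{enumerate}
\item For each $j\in[0\dd J)$, combine the anchors of $\A^-$ within distance $r_j$ into a dense set of \emph{candidates} that is locally covered by few cosets; see Section~\ref{sec:candidates}.
\item Thin out the candidates by a local rule. The outcome can be computed efficiently wherever the relevant periods extend beyond the reach of the rule. The surviving candidates in such places are \emph{markers}; see Section~\ref{sec:markers}.
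\item Turn the markers into anchors, and show that every position has a suitable marker nearby for at least one $j$; see Section~\ref{sec:anchors}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prp:step}]
Queries are handled by Propositions~\ref{prp:equal} and~\ref{prp:ipm}. By consistency, every stored set of the blank text is a translate of a set at the origin, so at initialization we compute only the latter. For every other text, a persistent balanced search tree holds the non-blank letters and the stored sets that have been recomputed in its history. All remaining sets are as in the blank text.

Consider a substitution at position $u$. By consistency, for each shape, only the stored sets at the $\Oh(\theta^{-d})$ grid points in $B(u,2)$ can change. We recompute them with Proposition~\ref{prp:step}, processing the shapes in order of increasing height. Initialization follows the same order. We must supply three kinds of access for a non-trivial shape $s$.

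\emph{Equality tests.} A window of radius at most $2$ has side lengths at most $4s_i+1$. Since the height of $s$ is at least $\frac12$, Proposition~\ref{prp:equal} uses only shapes of smaller height, whose stored sets are already up to date.

\emph{The sets $\A^-(y,t)$.} If $\kappa s$ is trivial, we read a letter. Otherwise, we apply Proposition~\ref{prp:step}(a) for $\kappa s$ to the stored set at a grid point near $y$. This needs only equality tests, which in turn need only stored sets. Thus, there is no recursion.

\emph{Names.} For each tuple of side lengths, we keep the windows named so far in a balanced search tree, ordered lexicographically. Each of them is represented by a text and a position, and old texts remain accessible. A comparison amounts to finding the first mismatch, which again uses only shapes of smaller height. A window absent from the tree receives the next unused name. At any time, the assigned names extend to a naming of all windows. The procedures access the naming only through these requests, so their results are correct for every such extension.

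An update therefore makes $\plog$ calls to fast procedures.
\end{proof}

\section{Constructing the candidates}\label{sec:candidates}

In Sections~\ref{sec:candidates}--\ref{sec:anchors}, all distances refer to the shape $s$, and fast procedures may use the access granted in Proposition~\ref{prp:step}(b). In these units, the radii $1$ and $2$ of the system $\A^-$ become $\kappa$ and $2\kappa$.

For $r\le2$, a position $x$, and $i\in[0\dd L]$, define the \emph{profile}
\[\P_r(x,i)=\Big\{\big((g,a),A\big)\;:\;g\in G(\kappa)\cap B(0,r),\ (a,A)\in\A^-\big(x+g,\tfrac{i\theta}{2L}\big)\Big\}.\]
A profile has between $1$ and $M$ elements, and their \emph{keys} $(g,a)$ are distinct. Translating a profile means translating its cosets. By consistency, $\P_r(x,i)-x$ depends only on $T\win{x,r+2\kappa}$. By continuity,
\begin{equation}\label{eq:interleave}
\P_r(x,i)\subseteq\P_r(y,i+1)\qquad\text{whenever }\|x-y\|\le\eta.
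\end{equation}
Let $\Lambda(\P)$ be the intersection of the lattices $\Lambda_a$ over all elements of a profile $\P$. The balls $B(x+g,\kappa)$ cover $B(x,r)$, and every $g$ contributes an anchor. Hence, for $\|v\|\le\kappa\theta/2$, Lemma~\ref{lem:periods} gives
\begin{equation}\label{eq:sandwich}
v\text{ is a period at }(x,r+2\kappa)\ \Longrightarrow\ v\in\Lambda(\P_r(x,i))\ \Longrightarrow\ v\text{ is a period at }(x,r).
\end{equation}

A profile fixes an origin up to the lattice $\Lambda(\P)$. We lay out a net relative to this origin.

\begin{lemma}\label{lem:net}
One can assign to every profile $\P$ a union $S(\P)$ of cosets of $\Lambda(\P)$ so that $S(\P+v)=S(\P)+v$ for all $v$, and every ball of radius $\eta$ meets at least one and at most $\Oh(1)$ of these cosets. There is a fast procedure listing the cosets that meet a given ball of radius $\eta$.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_k$ be the cosets of $\P$ sorted by their keys, let $\Lambda_1,\dots,\Lambda_k$ be their lattices, and pick $q_h\in A_h$. Let $(w_1,\dots,w_k)$ be the canonical remainder of $(q_1,\dots,q_k)\in\Z^{dk}$ modulo
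\[(\Lambda_1\times\dots\times\Lambda_k)+\{(u,\dots,u):u\in\Z^d\}.\]
This remainder does not depend on the choice of the points $q_h$, and it is unchanged when $\P$ is translated. The set $O=\bigcap_h(A_h-w_h)$ is non-empty by the definition of a remainder. Hence, it is a coset of $\Lambda=\Lambda(\P)$, and it moves along with $\P$ under translations.

Pick $o\in O$ and, using the reduced basis of $\Lambda$, define $\pi(x)=o+\sum_i\lfloor\beta_i(x-o)\rfloor b_i\in O$. This point does not depend on the choice of $o$. Let $f(x)$ be $x-\pi(x)$ rounded down to $G(\eta)$, and put $S(\P)=\bigcup_{x\in\Z^d}(O+f(x))$. This set moves along with $\P$, and it contains the point $\pi(x)+f(x)\in B(x,\eta)$ for every $x$.

For $\lambda\in\Lambda$, we have $\pi(x+\lambda)=\pi(x)+\lambda$ and $f(x+\lambda)=f(x)$. Thus, every point of $S(\P)\cap B(z,\eta)$ equals $\pi(x)+f(x)$ for some $x\in B(z,2\eta)$, and it suffices to bound the number of values of $f$ on $B(z,2\eta)$. Writing $\{\cdot\}$ for the fractional part, we have
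\[x-\pi(x)=(x-o)^\perp+\textstyle\sum_i\{\beta_i(x-o)\}\,b_i.\]
As $x$ ranges over $B(z,2\eta)$, the first term stays in a set of diameter $\Oh(\eta)$. By~\eqref{eq:lll}, $\beta_i(x-o)$ stays in an interval of length $\Oh(\eta/\|b_i\|)$, so its fractional part stays in two intervals of that length. Hence, $x-\pi(x)$ stays in $2^d$ sets of diameter $\Oh(\eta)$, and $f$ takes $\Oh(1)$ values.

These values are described by an integer program whose variables are $x$, the floors, and the grid coordinates of $f(x)$. We enumerate them in lexicographic order by binary search, and we keep the cosets $O+f(x)$ that meet $B(z,\eta)$.
\end{proof}

Different positions of one small ball can have different profiles. However, by~\eqref{eq:interleave}, a profile that is insensitive to its tolerance is shared by the whole neighborhood. From now on, fix $j\in[0\dd J)$ and write $r=r_j$.

\begin{definition}
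An index $i\in[1\dd L)$ is \emph{stable} at $p$ if $\P_r(p,i-1)=\P_r(p,i+1)$. A position $p$ is a \emph{candidate} if $p\in S(\P_r(p,i))$ for some index $i$ that is stable at $p$. The \emph{classes of $z$} are the non-empty sets $A\cap B(z,\eta)$, where $A$ is one of the cosets forming $S(\P_r(z,i))$ for some $i\in[0\dd L]$.
\end{definition}

Being a candidate is $(r+2\kappa)$-local. By Lemma~\ref{lem:net}, there are fast procedures for testing this property and for listing the $\Oh(L)$ classes of a position.

\begin{lemma}\label{lem:cand}
Every ball $B(z,\eta)$ contains a candidate, and each candidate in it belongs to a class of $z$.
\end{lemma}
\begin{proof}
The profiles $\P_r(z,0)\subseteq\dots\subseteq\P_r(z,L)$ have sizes in $[1\dd M]$, and $L\ge4M$. Hence, $\P_r(z,i-2)=\P_r(z,i+2)$ for some $i$. Pick $p\in S(\P_r(z,i))\cap B(z,\eta)$. By~\eqref{eq:interleave},
\[\P_r(z,i-2)\subseteq\P_r(p,i-1)\subseteq\P_r(p,i)\subseteq\P_r(p,i+1)\subseteq\P_r(z,i+2).\]
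All these sets equal $\P_r(z,i)$, so $p$ is a candidate.

For the second claim, suppose that $i$ is stable at $p\in B(z,\eta)$. Then $\P_r(p,i-1)\subseteq\P_r(z,i)\subseteq\P_r(p,i+1)$, and thus $\P_r(p,i)=\P_r(z,i)$.
\end{proof}

\section{Selecting the markers}\label{sec:markers}

The number of classes exceeds $N$, so it would grow from one shape to the next if we kept them all. We thin out the candidates with a ruling set~\cite{AGLP89}.

Let $\name(p)$ be the name of $T\win{p,r+\Delta}$, and let $Q_0$ be the set of candidates. For $k\in[1\dd b]$, obtain $Q_k$ from $Q_{k-1}$ by removing every $p$ such that the $k$th bit of $\name(p)$ is $1$ and the $k$th bit of $\name(q)$ is $0$ for some $q\in Q_{k-1}\cap B(p,\theta)$.

\begin{lemma}\label{lem:ruling}
Membership in each $Q_k$ is $(r+2\Delta)$-local. Every ball of radius $D$ meets $Q_b$. Any two points of $Q_b$ at distance at most $\theta$ have the same name.
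\end{lemma}
\begin{proof}
By induction, membership in $Q_k$ is $(r+\Delta+k\theta)$-local, and $b\theta\le\Delta$. A point removed in round $k$ is within distance $\theta$ of a point that stays in $Q_k$. By Lemma~\ref{lem:cand}, every ball of radius $\eta+b\theta\le D$ therefore meets $Q_b$. Finally, two points of $Q_k$ at distance at most $\theta$ agree on the $k$th bit.
\end{proof}

We cannot compute $Q_b$ in general, because the points of a single class may have polynomially many different names. We now identify the places where this does not happen.

\begin{definition}
Let $V^\circ(p)=V\big(\Lambda(\P_{r-\Delta}(p,0)),2\eta\big)$. A position $p$ is \emph{regular} if all vectors of $V^\circ(p)$ are periods at $(p,r+3\Delta)$. A \emph{$j$-marker} is a regular position in $Q_b$. Its lattice $\Lambda(p)$ is generated by all periods at $(p,r+\Delta)$ of norm at most $E$, and its anchor is
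\[\alpha(p)=\big((j,\name(p),\Lambda(p)),\ p+\Lambda(p)\big).\]
\end{definition}

Being a $j$-marker is $(r+4\Delta)$-local, and so is the label of $\alpha(p)$. The vectors of $V^\circ(p)$ have norm at most $2c\eta\le E$. Hence, $V^\circ(p)\subseteq\Lambda(p)$ holds for every marker $p$.

\begin{lemma}\label{lem:class}
Let $p$ be regular, and let $q,q'$ belong to the same class of some $z\in B(p,\Delta/2)$. Then $q'-q\in\langle V^\circ(p)\rangle$ and $T\win{q,r+2\Delta}=T\win{q',r+2\Delta}$.
\end{lemma}
\begin{proof}
The vector $v=q'-q$ has norm at most $2\eta$ and belongs to $\Lambda(\P_r(z,i))$ for some $i$. By~\eqref{eq:sandwich}, it is a period at $(z,r)$, and hence at $(p,r-\Delta+2\kappa)$. Applying~\eqref{eq:sandwich} with radius $r-\Delta$, we get $v\in\Lambda(\P_{r-\Delta}(p,0))$. Thus, $v\in\langle V^\circ(p)\rangle$ by~\eqref{eq:short}.

Since $p$ is regular, Lemma~\ref{lem:fw} shows that $v$ is a period at $(p,r+3\Delta-4dc\eta)$. As $4dc\eta\le\Delta/4$ and $\|q-p\|\le3\Delta/4$, it is a period at $(q,r+2\Delta)$.
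\end{proof}

\begin{lemma}\label{lem:test}
There is a fast procedure that decides whether a given position $p$ is a $j$-marker and, if so, computes $\alpha(p)$.
\end{lemma}
\begin{proof}
Regularity is checked with one profile and at most $d$ equality tests, so assume that $p$ is regular. List the classes of all $z\in G(\eta)\cap B(p,\Delta/2)$. By Lemma~\ref{lem:cand}, they cover the candidates in $B(p,\Delta/4)$. By Lemmas~\ref{lem:ruling} and~\ref{lem:class}, all points of a class have the same name and belong to the same sets $Q_k$. We obtain the name of each class, and its membership in $Q_0$, from one representative.

For $k=1,\dots,b$, we determine the membership in $Q_k$ of every class that meets $B(p,(b-k)\theta)$. To do so, pick a point $q$ of the class in that ball. Each candidate in $B(q,\theta)$ belongs to a class that meets $B(p,(b-k+1)\theta)$, and for such classes the membership in $Q_{k-1}$ is already known. It thus suffices to find out which classes meet $B(q,\theta)$. In the end, $p\in Q_b$ if and only if $p$ lies in a class contained in $Q_b$.

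Suppose now that $p$ is a marker. A vector $v$ is a period at $(p,r+\Delta)$ if and only if $\name(p+v)=\name(p)$, and then $p+v$ is a candidate. Hence, the generators of $\Lambda(p)$ are exactly the vectors $q-p$, where $q\in B(p,E)$ lies in a class with the name of $p$. By Lemma~\ref{lem:class}, $\Lambda(p)$ is generated by $V^\circ(p)$ together with one such vector per class.
\end{proof}

\section{Constructing the anchor sets}\label{sec:anchors}

\begin{definition}\label{def:witness}
A $j$-marker $p$ is a \emph{witness} for $(x,t)$ if $\|p-x\|\le D+t$ and all vectors of $V(\Lambda(p),E)$ are periods at $(x,r_j+5\Delta-t)$. The set $\A(x,t)$ consists of the anchors $\alpha(p)$ of all witnesses for $(x,t)$, over all $j\in[0\dd J)$.
\end{definition}

The periodicity requirement makes all nearby points of an anchor interchangeable.

\begin{lemma}\label{lem:swap}
Let a $j$-marker $p$ be a witness for $(x,\theta)$. Every $p'\in(p+\Lambda(p))\cap B(x,D+\theta)$ is a $j$-marker with $\alpha(p')=\alpha(p)$.
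\end{lemma}
\begin{proof}
The vector $v=p'-p\in\Lambda(p)$ has norm at most $E$. By~\eqref{eq:short} and Lemma~\ref{lem:fw}, it is a period at $(x,r_j+5\Delta-\theta-2dcE)$. Since $\theta+2dcE+\|p-x\|\le\Delta$, it is a period at $(p,r_j+4\Delta)$. The claim follows by locality.
\end{proof}

The next lemma is the reason for working with $J$ radii.

\begin{lemma}\label{lem:annulus}
For every position $x$, there is $j\in[0\dd J)$ such that every period at $(x,r_j-2\Delta)$ of norm at most $cE$ is a period at $(x,r_j+7\Delta)$.
\end{lemma}
\begin{proof}
For $j\in[0\dd J]$, let $\Pi_j$ be the set of periods at $(x,r_j-2\Delta)$ of norm at most $cE$. Then $\langle\Pi_0\rangle\supseteq\dots\supseteq\langle\Pi_J\rangle$. The generators have integer coordinates of absolute value at most $n$, so each of these lattices has determinant between $1$ and $(dn)^d$ in the standard metric. Passing to a proper sublattice of the same rank at least doubles the determinant. The chain therefore contains at most $(d+1)(1+d\log_2(dn))\le J$ distinct lattices, and $\langle\Pi_j\rangle=\langle\Pi_{j+1}\rangle$ for some $j<J$. By Lemma~\ref{lem:fw}, every $v\in\Pi_j$ is a period at $(x,r_{j+1}-2\Delta-2dcE)$, and this radius is at least $r_j+7\Delta$.
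\end{proof}

\begin{lemma}\label{lem:system}
The sets $\A(x,t)$ form an anchor system.
\end{lemma}
\begin{proof}
\emph{Consistency.} Markers within distance $D+\theta\le\Delta$ of $x$, their labels, and periods of norm at most $cE\le\Delta$ at $(x,r_j+5\Delta-t)$ are all determined by $T\win{x,r_j+6\Delta}$. This suffices because $r_j+6\Delta\le2$.

\emph{Continuity.} If $t+\|x-y\|\le t'$, then a witness for $(x,t)$ is also a witness for $(y,t')$.

\emph{Soundness.} Let $p$ be a witness for $(x,\theta)$ in $T$, and let $q$ be a witness for $(x+v,\theta)$ in $T'$ with $\alpha(q)=\alpha(p)+v$. Then $p'=q-v$ lies in $(p+\Lambda(p))\cap B(x,D+\theta)$. By Lemma~\ref{lem:swap}, $p'$ has the same name as $p$, and hence as $q$. Thus, $T\win{p',r_j+\Delta}=T'\win{p'+v,r_j+\Delta}$. This implies $T\win{x,1}=T'\win{x+v,1}$, because $r_j\ge1$ and $\|p'-x\|\le\Delta$.

\emph{Size.} Let $p$ and $p'$ be witnesses for $(x,\theta)$ with the same index $j$ and the same name. Then $p'-p$ is a period at $(p,r_j+\Delta)$ of norm at most $E$, so it lies in $\Lambda(p)$. Lemma~\ref{lem:swap} gives $\alpha(p')=\alpha(p)$. In particular, the labels in $\A(x,\theta)$ are distinct. The ball $B(x,D+\theta)$ splits into $(2b+4)^d$ boxes of diameter at most $\theta$. By Lemma~\ref{lem:ruling}, the $j$-markers in each box share a name, so $|\A(x,\theta)|\le J(2b+4)^d=N$.

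It remains to prove that $\A(x,0)\ne\emptyset$. Take $j$ from Lemma~\ref{lem:annulus}, let $r=r_j$, and use Lemma~\ref{lem:ruling} to pick $p\in Q_b\cap B(x,D)$.

The vectors of $V^\circ(p)$ have norm at most $2c\eta\le\kappa\theta/2\le cE$. By~\eqref{eq:sandwich}, they are periods at $(p,r-\Delta)$, and hence at $(x,r-2\Delta)$. By the choice of $j$, they are periods at $(x,r+7\Delta)$, and hence at $(p,r+3\Delta)$. Thus, $p$ is a $j$-marker.

The vectors of $V(\Lambda(p),E)$ have norm at most $cE$. By Lemma~\ref{lem:fw}, they are periods at $(p,r+\Delta-2dcE)$, and hence at $(x,r-2\Delta)$. By the choice of $j$, they are periods at $(x,r+5\Delta)$. Thus, $p$ is a witness for $(x,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:step}]
We use the system of Lemma~\ref{lem:system}. Its lattices are generated by vectors with coordinates of absolute value at most $n$, so each anchor fits in $\Oh(\log n)$ bits.

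(a) By continuity, $\A(x,t)\subseteq\A(z,\theta)$. Consider an anchor $(a,A)\in\A(z,\theta)$ with index $j$. We have $B(x,D+t)\subseteq B(z,D+\theta)$, so, by Lemma~\ref{lem:swap}, every point of $A\cap B(x,D+t)$ is a $j$-marker with this anchor. Hence, $(a,A)\in\A(x,t)$ if and only if this intersection is non-empty and the vectors of $V(\Lambda_a,E)$ are periods at $(x,r_j+5\Delta-t)$. Checking this takes one integer program and at most $d$ equality tests.

(b) For each $j$, list the classes of all $z\in G(\eta)\cap B(x,\Delta/4)$. From every class that meets $B(x,D+\theta)$, pick one point $q$ of the intersection. Use Lemma~\ref{lem:test} and at most $d$ equality tests to check whether $q$ is a witness for $(x,\theta)$, and if so, report $\alpha(q)$.

No anchor is missed. Indeed, a witness $p$ is a candidate, so by Lemma~\ref{lem:cand} it lies in a listed class of some $z\in B(p,\eta)$. By Lemma~\ref{lem:class}, the point $q$ picked from that class satisfies $q-p\in\langle V^\circ(p)\rangle\subseteq\Lambda(p)$. By Lemma~\ref{lem:swap}, $q$ is a marker with $\alpha(q)=\alpha(p)$, and thus a witness.
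\end{proof}

\section{Handling compressed texts}

We keep the stored sets only near the attractor. Other windows are moved there by block pointers, following the method of Kempa and Prezza~\cite{KP18}.

\begin{proof}[Proof of Theorem~\ref{thm:compressed}]
Let the text occupy a box $\Omega\subseteq[0\dd n)^d$, and let $\Gamma$ be its attractor. Build the anchor systems for this text. For each shape with entries in $[\frac14,n]$, retain only the stored sets within distance $17$ of $\Gamma$. They take $\gamma\plog$ space in total.

For each vector $h$ of powers of two in $[1\dd n]$, an \emph{$h$-block} is a non-empty set $\Omega\cap\prod_i[g_i\dd g_i+2h_i)$, where each $g_i$ is a multiple of $h_i$. Every box in $\Omega$ with side lengths at most $h_i$ lies in some $h$-block. Mark the $h$-blocks that contain a position differing from some point of $\Gamma$ by at most $4h_i$ in each coordinate $i$. There are $\Oh(\gamma)$ such blocks for each $h$. Each of them stores a pointer to a matching fragment that contains a point of $\Gamma$.

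Given a shape $s$ and $x\in\Omega$, the box $W=B(x,3)\cap\Omega$ has side lengths at most $\min(n,8s_i)$. Put $h^{(k)}_i=\min(n,2^k\cdot8s_i)$. For $k=\log_2n,\dots,0$, find an $h^{(k)}$-block containing $W$, and translate $W$ along the pointer of that block. The first of these blocks is marked because $h^{(k)}_i=n$ for all $i$. After step $k$, the box $W$ is within $2h^{(k)}_i\le4h^{(k-1)}_i$ of a point of $\Gamma$ in each coordinate, so the next block is marked too. We end up with a shift $u$ such that $W+u$ matches the original box $W$ and $x+u$ is within distance $16$ of $\Gamma$.

Propositions~\ref{prp:equal} and~\ref{prp:ipm} access the stored sets only through Lemma~\ref{lem:align}. They use its guarantee only for windows of radius $2$ contained in $B(x,3)\cap\Omega$ and $B(y,3)\cap\Omega$, respectively. To simulate a call, we compute the shifts $u$ for $x$ and $u'$ for $y$, apply the lemma to $x+u$ and $y+u'$, and translate the result by $u-u'$. The required stored sets have been retained.
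\end{proof}

\section{Bounding the cost of exact queries}

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Let $X_a$ be the $m\times m$ pattern that is blank except for a letter $a\ne0$ in its minimal corner. Let $Y$ occupy $[0\dd2m-1)^2$, and put $p_t=(t,m-1-t)$ for $t\in[0\dd m)$. The $m\times m$ square $K_t$ with minimal corner $p_t$ lies in $Y$ and contains no other point $p_{t'}$.

(a) Given an $m\times m$ Boolean matrix $H$, let $Y_j$ be blank except for the letter $i+1$ at $p_i$ whenever $H_{ij}=1$. Then $X_{i+1}$ occurs in $Y_j$ if and only if $H_{ij}=1$. The $2m$ summaries thus determine $H$. There are $2^{m^2}$ matrices, so for one of them some summary has $\Omega(m)$ bits.

(b) Given a $k\times k$ Boolean matrix $H$ with $k\ge2$, set $m=k^2$, and write the letter $i+1$ at $p_{jk+i}$ whenever $H_{ij}=1$, where $i,j\in[0\dd k)$. The point $q_j=(jk+k-1,\,m-1-jk)$ differs from all points $p_t$, and it lies in $K_t$ if and only if $jk\le t<(j+1)k$. When a vector $w$ arrives, write the letter $k+1$ at $q_j$ if $w_j=0$, and a blank otherwise. Now, $X_{i+1}$ occurs in $Y$ if and only if $H_{ij}=w_j=1$ for some $j$.

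We keep the pattern in another part of the text and change its corner letter between queries. Each product $Hw$ then costs $2k$ substitutions and $k$ queries. Including the setup, $k$ vectors need $\Oh(k^2)$ operations, each taking $\Oh(m^{1/2-\delta})=\Oh(k^{1-2\delta})$ time.
\end{proof}

\end{document}
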